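\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{Unitals arising from polarities of compact connected projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compact connected projective plane of finite dimension has dimension $2l$ with $l\in\{1,2,4,8\}$.
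We determine the dimension of the set $U$ of absolute points of an arbitrary continuous polarity of such a plane.

There are only three types of polarities, for which $U$ is
(1) empty,
(2) a mod $2$ cohomology sphere of dimension $2l-1$, or
(3) a mod $2$ cohomology sphere of dimension $3l/2-1$.
These are the dimensions found in the classical planes; for $l=4$ and $l=8$, the result was known under smoothness or regularity assumptions.
We also show that, except possibly in dimension $11$, a non-empty $U$ is an absolute neighborhood retract with the homotopy type of a sphere.
\end{abstract}

\section{Introduction}

Compact connected projective planes are the topological relatives of the four classical planes over the reals, the complex numbers, the quaternions and the octonions.
They exist in great variety \cite{CPP}, but R.~L\"owen \cite{Lowen} proved that their topology is close to the classical one:
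if such a plane has finite dimension, then its lines are homotopy equivalent to a sphere $\Sph^l$ with $l\in\{1,2,4,8\}$, and its point space has dimension $2l$.

This paper is concerned with the continuous polarities of these planes.
(A point is \emph{absolute} if it lies on its polar line, and a non-empty set of absolute points is called a \emph{polar unital}.)
In the classical planes, there are three types of continuous polarities \cite[Sections 13 and 18]{CPP}:
\begin{compactenum}[(1)]
\item the elliptic polarity, without absolute points;
\item the hyperbolic polarity, whose unital is a sphere of dimension $2l-1$; and
\item for $l\geq2$, the planar polarity, whose unital is a sphere of dimension $3l/2-1$.
\end{compactenum}

S.~Immervoll \cite{Imm1} studied to what extent this persists in other planes.
He showed that every polar unital is a mod $2$ homology sphere, and he determined the intersections with lines when $l=2$.
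For \emph{smooth} polarities of \emph{smooth} planes, he proved that only the classical dimensions occur, and that the three-dimensional unitals are spheres.
In \cite{Imm2}, he obtained the classical dimensions for axiomatically defined unitals satisfying an additional regularity condition.
On the other hand, the polarities of the eight-dimensional planes with a large automorphism group have been examined family by family; see M.~Stroppel \cite{Stroppel} and the survey by H.~Salzmann \cite[Section 10]{Salzmann}.
Their unitals always have dimension $5$ or $7$, and they are spheres, with the Hughes planes left undecided in \cite[10.7]{Salzmann}.
To our knowledge, the possible dimensions of the unital of a general continuous polarity have remained unknown for $l=4$ and $l=8$.

Our goal is to solve this problem.
We prove that every polar unital has mod $2$ cohomological dimension $2l-1$ or $3l/2-1$ (Theorem~\ref{th:main}).
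We make no assumption on smoothness or on automorphisms, and we do not assume that the lines are manifolds.
The main point is to let the polarity act on the \emph{non-incident} point-line pairs.
This space has the cohomology ring of a projective plane, and the fixed point set is the complement of the unital.

Smith theory alone does not prevent a fixed point set from being wild, so we also investigate the local structure of a unital.
We find that a polar unital of dimension $d\neq11$ is an absolute neighborhood retract (ANR) homotopy equivalent to $\Sph^d$, which is what L\"owen's theorem provides for lines.
It is homeomorphic to $\Sph^d$ if $d\leq3$, and also if $d=5$ and the lines are manifolds (Theorems~\ref{th:small} and~\ref{th:hyp}).
For $d=11$ we obtain less, namely that the unital is simply connected and locally simply connected (Theorem~\ref{th:LC1}).
We do not determine the homeomorphism type when $d\in\{7,11,15\}$.

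We first recall the required facts on compact planes, and then those on involutions.
Next, we attach three kinds of involutions to a polarity, and we use them to separate the three types.
Finally, we describe the topology of the unitals of each type.

\section{Compact projective planes}

Throughout, $\cP=(P,\cL)$ is a compact connected topological projective plane whose point space $P$ has finite covering dimension.
Lines are viewed as subsets of $P$.
We write $xy$ for the line joining $x$ and $y$, and $\cL_x$ for the pencil of lines through $x$; each pencil is homeomorphic to a line.
Cohomology is \v{C}ech cohomology with coefficients in $\F$, and cohomology manifolds and cohomology spheres are taken over $\F$, unless stated otherwise.

We will use the following facts; see \cite{Lowen} and \cite[Sections 41, 42 and 51--54]{CPP}.
\begin{compactenum}[(P1)]
\item The space $P$ and the lines are compact metrizable ANRs.
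If $L$ is a line and $x\in L$, then $K=L\setminus\{x\}$ is contractible, and $P\setminus L$ is homeomorphic to $K\times K$.
\item There is an $l\in\{1,2,4,8\}$ such that every line has dimension $l$ and is homotopy equivalent to $\Sph^l$.
If $l\leq2$, or more generally if the lines are manifolds, then they are homeomorphic to $\Sph^l$.
\item The lines and $P$ are cohomology manifolds, over $\Z$ and over $\F$, of dimension $l$ and $2l$ respectively, and
\[ H^*(P)=\F[\alpha]/(\alpha^3),\qquad \deg\alpha=l. \]
The class $\alpha$ is non-zero on every line.
\end{compactenum}
In particular, the one-point compactification $P/L$ of $P\setminus L$ has the integral cohomology of $\Sph^{2l}$.
It is an ANR, being the quotient of a compact ANR by a closed sub-ANR \cite[Chapter V]{Borsuk}.
We fix a metric on $P$.

\begin{lemma}\label{le:bundle}
The spaces $\{(L,x)\mid x\in L\}$ and $\{(L,x)\mid x\notin L\}$ are locally trivial bundles over $\cL$.
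The projection of the second space onto $\cL$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
Fix a line $M$ and a point $o\notin M$.
We trivialize both spaces over the open set of lines $L$ with $o\notin L$.
For the first space, project $L$ onto $M$ from $o$.

For the second, choose three lines $L_1,L_2,L_3$ through $o$, and put $a_i=L\cap L_i$ and $b_i=M\cap L_i$.
The map $x\mapsto(xa_2\cap L_1,\ xa_1\cap L_2)$ is a homeomorphism from $P\setminus L$ onto $(L_1\setminus\{a_1\})\times(L_2\setminus\{a_2\})$.
Projection from the point $a_1b_2\cap L_3$ maps $L_1\setminus\{a_1\}$ onto $L_2\setminus\{b_2\}$, and projection from $a_2b_1\cap L_3$ maps $L_2\setminus\{a_2\}$ onto $L_1\setminus\{b_1\}$.
These maps and their inverses depend continuously on $L$, so they give a trivialization.
The last claim follows because the fibers are contractible and the base is paracompact.
\end{proof}

\section{Involutions}

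In this section, $G$ is the group of order two.
All spaces are separable, metrizable, locally compact and of finite dimension.
We refer to \cite{Borel, BredonG, BredonS} for more details.

\subsection{Smith theory}

For a $G$-space $X$, we denote the fixed point set by $X^G$ and the Borel cohomology by $H_G^*(X)$.
The latter is an algebra over $H^*(BG)=\F[t]$, with $\deg t=1$, and $H_G^*(X^G)=H^*(X^G)\otimes\F[t]$.
We need three standard results; see \cite[Chapters III and VII]{BredonG} for (S1) and (S3), and \cite[Chapter V]{Borel} for (S2).
\begin{compactenum}[(S1)]
\item If $X$ is a compact cohomology sphere, then $X^G$ is empty or a cohomology sphere.
\item If $X$ is a connected cohomology manifold, then $X^G$ is locally connected and its components are cohomology manifolds.
If the action is non-trivial, then $X^G$ has empty interior.
\item If $Y\subseteq X$ is closed and invariant, and $H^j(X,Y)=0$ for $j>m$, then the restriction $H_G^n(X,Y)\to H_G^n(X^G,Y^G)$ is an isomorphism for $n>m$.
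\end{compactenum}

\begin{lemma}\label{le:halves}
Let $\sigma$ be a continuous involution of a connected cohomology manifold $X$, with fixed point set $F$.
If $X\setminus F$ has exactly two components $C$ and $C'$, then $\sigma$ interchanges them.
In particular, $C\cup F$ is a retract of $X$.
\end{lemma}
\begin{proof}
Otherwise, the map that equals $\sigma$ on $C$ and the identity elsewhere is a non-trivial continuous involution fixing the open set $C'$.
This contradicts (S2).
A retraction is given by the identity on $C\cup F$ and by $\sigma$ on $C'\cup F$.
\end{proof}

The next lemma is a form of the argument behind local Smith theory, which goes back to P.~A.~Smith and E.~E.~Floyd.

\begin{lemma}\label{le:floyd}
Let $X_0\subseteq\dots\subseteq X_{m+1}$ be non-empty compact $G$-spaces of dimension at most $m$.
Assume that each inclusion $X_i\to X_{i+1}$ is equivariant and is null-homotopic as an ordinary map.
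Then $X_{m+1}^G$ is non-empty, and $X_0^G$ is contained in a single component of $X_{m+1}^G$.
\end{lemma}
\begin{proof}
Write $CX$ for the cone over $X$, the cone over the empty set being a point.
The spectral sequence converging to $H_G^*(CX_i,X_i)$ has
\[ E_2^{p,q}=H^p\bigl(G;H^q(CX_i,X_i)\bigr), \]
which vanishes unless $1\leq q\leq m+1$.
Each inclusion induces the zero map on $E_2$, and hence raises the filtration.
The composite of all $m+1$ inclusions therefore induces the zero map in Borel cohomology.
By (S3), the map
\[ H^*(CX_{m+1}^G,X_{m+1}^G)\to H^*(CX_0^G,X_0^G) \]
is zero as well.
If $X_{m+1}^G$ were empty, this map would be the identity of $\F$.
In degree $1$, its vanishing says that every locally constant function $X_{m+1}^G\to\F$ is constant on $X_0^G$.
Since $X_{m+1}^G$ is compact, the second claim follows.
\end{proof}

\subsection{Local connectedness}

A space is $LC^n$ if every neighborhood $W$ of a point contains a neighborhood $W'$ of that point such that all maps $\Sph^j\to W'$ with $j\leq n$ are null-homotopic in $W$.
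We will use the following criterion, which combines a theorem of W.~Hurewicz \cite{Hurewicz, Newman} with the characterization of finite-dimensional ANRs \cite[Chapter V]{Borsuk}.
\begin{compactenum}[(H)]
\item Let $X$ be a compact metric space of finite dimension which is $LC^1$.
Assume that every compact neighborhood $N$ of a point contains a compact neighborhood $N'$ of that point such that $N'\to N$ is zero in reduced integral \v{C}ech homology.
Then $X$ is an ANR.
\end{compactenum}

We say that a loop has \emph{trivial monodromy} in a covering space if all its lifts are closed.
The following lemma is proved by a standard limiting argument.

\begin{lemma}\label{le:LC1}
Let $X$ be a compact, locally connected metric space.
Assume that each point has arbitrarily small connected open neighborhoods $W$, each containing a neighborhood $W'$ of that point all of whose loops have trivial monodromy in every covering space of $W$.
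Then $X$ is $LC^1$.
\end{lemma}
\begin{proof}
The space $X$ is locally path connected.
For any open cover of $W$, the conjugates of the loops lying in members of the cover generate a subgroup of $\pi_1(W)$, and this subgroup belongs to a covering space \cite[2.5.13]{Spanier}.
So every loop in $W'$ is homotopic in $W$ to a product of conjugates of arbitrarily small loops.

Let $\eps>0$.
By compactness, there are numbers $\delta_n>0$ with the following property.
Every loop of diameter less than $\delta_n$ extends to a disc with finitely many holes, in such a way that the image has diameter less than $2^{-n}\eps$ and the boundary of each hole is mapped to a loop of diameter less than $\delta_{n+1}$.
Here the holes are open discs whose closures are disjoint and lie in the interior of the given disc.

Start with a loop of diameter less than $\delta_1$, and repeat this construction inside each hole.
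We obtain a continuous map, defined at all points that do not lie in a hole at every stage.
Its oscillation on a hole of stage $n$ tends to $0$ uniformly as $n\to\infty$.
Since $X$ is complete, it extends continuously to the whole disc, and the image has diameter at most $2\eps$.
\end{proof}

\section{The polarities of $\cP$}

\subsection{Obtaining involutions from a polarity}

\begin{definition}
A \emph{continuous polarity} of $\cP$ is a homeomorphism $P\to\cL$, $x\mapsto x^\pi$, such that $x\in y^\pi$ if and only if $y\in x^\pi$.
We put
\[ U=\{x\in P\mid x\in x^\pi\}. \]
A line $u^\pi$ with $u\in U$ is a \emph{tangent}.
Any other line $L$ that meets $U$ is a \emph{secant}, and $B_L=L\cap U$ is then called a \emph{block}.
\end{definition}

The set $U$ is closed.
A tangent $u^\pi$ meets $U$ only in $u$: if $v\neq u$ were another absolute point on it, then $u^\pi=uv=v^\pi$.
In particular, $U\neq P$, and $u^\pi$ is the only tangent through $u$.

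We will use the following involutions.
\begin{compactenum}[(a)]
\item Let $L$ be a line that is not a tangent.
Then $\iota_L\colon x\mapsto x^\pi\cap L$ is an involution of $L$ with fixed point set $L\cap U$.
\item Let $p\in U$.
The involutions $\iota_L$, for the secants $L$ through $p$, fit together to an involution
\[ \sigma_p\colon P\setminus p^\pi\to P\setminus p^\pi\colon x\mapsto x^\pi\cap px. \]
It extends to the one-point compactification $\Sigma_p=P/p^\pi$.
The quotient map $P\to\Sigma_p$ identifies $U$ with the fixed point set.
\item The map $(x,y)\mapsto(y,x)$ is an involution of the space
\[ A=\{(x,y)\in P\times P\mid x\notin y^\pi\}. \]
Its fixed point set is a copy of $P\setminus U$.
\end{compactenum}

The involution (b) gives a short proof of Immervoll's result \cite{Imm1}.

\begin{proposition}\label{pr:sphere}
If $U$ is non-empty, then it is a cohomology sphere of some dimension $d$ with $0\leq d\leq2l-1$.
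\end{proposition}
\begin{proof}
Apply (S1) to $\Sigma_p$.
We have $d<2l$ because $U$ is a proper closed subset of the connected cohomology manifold $P$.
\end{proof}

The involution (c) provides the missing information.
Once it is available, we can follow the usual method for involutions on cohomology projective spaces; compare \cite[VII.3]{BredonG}.

\begin{proposition}\label{pr:complement}
There is an element $\eta\in H^*(P\setminus U)$, not necessarily homogeneous, such that $1,\eta,\eta^2$ is a basis of $H^*(P\setminus U)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{le:bundle}, the projection $A\to P$, $(x,y)\mapsto y$, is a homotopy equivalence.
So $H^*(A)=\F[\alpha]/(\alpha^3)$, and $G$ acts trivially on this ring.

Consider the spectral sequence of the Borel fibration of $A$ over $BG$.
This fibration has a section, because $A^G=P\setminus U$ is non-empty.
Hence the transgression of $\alpha$ vanishes, and $\alpha$ is the restriction of a class $\xi\in H_G^l(A)$.
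By the Leray--Hirsch theorem, $H_G^*(A)$ is a free $\F[t]$-module with basis $1,\xi,\xi^2$.
By (S3), restriction gives an isomorphism of algebras
\[ H_G^*(A)[t^{-1}]\cong H^*(P\setminus U)\otimes\F[t,t^{-1}]. \]
Now divide by the ideal generated by $t-1$, and let $\eta$ be the image of $\xi$.
\end{proof}

\subsection{The three types of polarities}

\begin{theorem}\label{th:main}
Let $\pi$ be a continuous polarity of a compact connected projective plane of finite dimension $2l$.
Then exactly one of the following holds.
\begin{compactenum}[\rm (i)]
\item $U$ is empty.
\item $U$ is a cohomology sphere and a cohomology manifold of dimension $d=2l-1$.
The space $P\setminus U$ has two components; one is acyclic, and the other has the cohomology of $\Sph^l$.
\item $l\geq2$, and $U$ is a cohomology sphere and a cohomology manifold of dimension $d=3l/2-1$.
Moreover, $H^*(P\setminus U)=\F[a]/(a^3)$ with $\deg a=l/2$.
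\end{compactenum}
\end{theorem}
\begin{proof}
Assume that $U$ is non-empty, and let $d$ be as in Proposition~\ref{pr:sphere}.
Poincar\'e duality in $P\setminus U$ gives
\begin{equation}\label{eq:dual}
H^j(P,U)=H_c^j(P\setminus U)\cong H_{2l-j}(P\setminus U).
\end{equation}
By Proposition~\ref{pr:complement}, the vector space $H^*(P,U)$ therefore has dimension $3$.
On the other hand, if the restriction $H^*(P)\to H^*(U)$ has rank $r$, then the exact sequence of the pair shows that this dimension is $(3-r)+(2-r)$.
So $r=1$.
The kernel of the restriction is thus spanned by $\alpha$ and $\alpha^2$, and its cokernel lies in degree $d$.

It follows that $H^*(P,U)$ has a basis with elements of degrees $2l$, $l$ and $d+1$.
By \eqref{eq:dual}, $H^*(P\setminus U)$ has a basis $1,b,a$ with
\[ \deg b=l,\qquad \deg a=m:=2l-d-1,\qquad 0\leq m<2l. \]
If $m=0$, then $d=2l-1$, and $P\setminus U$ is as in (ii).

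Suppose that $m>0$.
Replacing $\eta$ by $\eta+1$ if necessary, we can write $\eta=\lambda a+\mu b$ with $\lambda,\mu\in\F$.
We have $b^2=0$, because there is no cohomology in degree $2l$.
Since $\eta^2\neq0$, this forces $a^2\neq0$.
Hence $a^2=b$ and $m=l/2$, which gives $d=3l/2-1$ and the ring in (iii).

In both cases $d\geq1$, so $U$ is connected and has more than one point.
By (S2), applied to $\sigma_p$ for two different points $p\in U$, it is a cohomology manifold.
Its dimension is the top degree of its cohomology, which is $d$.
\end{proof}

We call $\pi$ \emph{elliptic}, \emph{hyperbolic} or \emph{planar} in the cases (i), (ii) and (iii), respectively.
The classical planes show that every case allowed by the theorem occurs.

We now turn to the blocks.
Let $\cN$ be the open set of lines that are not tangents; the polarity identifies it with $P\setminus U$.
The involutions $\iota_L$ define a continuous action of $G$ on the bundle
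\[ Z=\{(L,x)\mid L\in\cN,\ x\in L\}. \]

\begin{proposition}\label{pr:blocks}
Assume that $U$ is non-empty.
The secants form an open and closed subset of $\cN$.
Every block is a cohomology sphere and a cohomology manifold of dimension $k=d-l$.
\end{proposition}
\begin{proof}
Let $\cH^j$ be the $j$-th Leray sheaf of the proper map $Z^G\to\cN$; its stalk at $L$ is $H^j(L\cap U)$.
We claim that $\cH^j$ is locally constant.

Choose integers $n$ and $N$ with $l<n<N-1$, and put $Z'=(Z\times\Sph^N)/G$.
By Lemma~\ref{le:bundle}, $Z'$ is a locally trivial bundle over $\cN\times\R P^N$, and its fiber is a cohomology $l$-sphere.
The Gysin sequence places the $n$-th Leray sheaf $\mathcal{K}$ of the proper map $Z'\to\cN$ in an exact sequence
\[ \mathcal{C}^{n-l-1}\to\mathcal{C}^{n}\to\mathcal{K}\to\mathcal{C}^{n-l}\to\mathcal{C}^{n+1}, \]
where $\mathcal{C}^i$ is the constant sheaf with stalk $H^i(\R P^N)$.
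So $\mathcal{K}$ is locally constant of finite rank.
Restriction to $Z^G\times\R P^N$ gives a morphism $\mathcal{K}\to\bigoplus_{j\leq l}\cH^j$, which is an isomorphism on stalks by (S3).
Each $\cH^j$ is therefore a direct summand of $\mathcal{K}$, and the claim follows.
For $j=0$, it gives the first statement.

By (S1) and (S2), each block is a cohomology sphere and a cohomology manifold.
Fix $p\in U$, and let $K=\cL_p\setminus\{p^\pi\}$.
This is a connected set of secants, so their blocks all have the same dimension $k$.
The map $U\setminus\{p\}\to K$, $v\mapsto pv$, has fibers $B_L\setminus\{p\}$.
By the claim, its Leray sheaves with compact supports vanish outside degree $k$, and the one in degree $k$ is locally constant with stalk $\F$, hence constant.
Thus
\[ H_c^{j}(U\setminus\{p\})\cong H_c^{j-k}(K) \]
for all $j$, and $d=l+k$.
\end{proof}

\subsubsection{Planar polarities}\label{ss:planar}

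If $\pi$ is planar, then $\cN$ is connected.
By Proposition~\ref{pr:blocks}, every line meets $U$, and $k=l/2-1$.

\subsubsection{Hyperbolic polarities}\label{ss:hyperbolic}

If $\pi$ is hyperbolic, then $k=l-1$.
Let $E$ be the set of points whose polar line is a secant; equivalently,
\[ E=\bigcup_{u\in U}\bigl(u^\pi\setminus\{u\}\bigr). \]
The space of pairs $(u,x)$ with $u\in U$ and $x\in u^\pi\setminus\{u\}$ maps openly onto the connected space $U$, with connected fibers.
So $E$ is connected, and by Proposition~\ref{pr:blocks} it is one of the two components of $P\setminus U$.

Call the other component $I$.
For $y\in I$, the line $y^\pi$ misses $U$ and meets every tangent, so
\begin{equation}\label{eq:IE}
y^\pi\subseteq E\qquad\text{for all } y\in I.
\end{equation}
By (P3), it follows that $I$ is the acyclic component.

\section{The topology of the unitals}

From now on, $U$ is non-empty.
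The possibilities are as follows.
\[
\begin{array}{c|cccc|ccc}
 & \multicolumn{4}{c|}{\text{hyperbolic}} & \multicolumn{3}{c}{\text{planar}}\\ \hline
l & 1&2&4&8 & 2&4&8\\
d & 1&3&7&15 & 2&5&11\\
k & 0&1&3&7 & 0&1&3
\end{array}
\]

\subsection{Families of blocks}

We first show that the blocks vary in a controlled way.

\begin{lemma}\label{le:regular}
Let $L_0$ be a secant.
\begin{compactenum}[\rm (i)]
\item As $L\to L_0$, the blocks $B_L$ converge to $B_{L_0}$ in the Hausdorff metric.
\item For every $\eps>0$ there are $\delta>0$ and a neighborhood $\mathcal{V}$ of $L_0$ such that, for all $L\in\mathcal{V}$, any two distinct points of $B_L$ at distance less than $\delta$ are joined by an arc in $B_L$ of diameter less than $\eps$.
\end{compactenum}
\end{lemma}
\begin{proof}
Fix $u\in B_{L_0}$, and let $D_r$ be the closed ball of radius $r$ around $u$.
For $L\in\cN$, put
\[ X_r(L)=\{x\in L\mid x\in D_r\text{ and }\iota_L(x)\in D_r\}. \]
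This set is compact and invariant under $\iota_L$, with fixed point set $L\cap U\cap D_r$.
The sets $\{(L,x)\mid L\in\mathcal{V},\ x\in X_r(L)\}$, for $r>0$ and $\mathcal{V}$ a neighborhood of $L_0$, form a neighborhood basis of $(L_0,u)$ in $Z$.
Now $Z$ is a locally trivial bundle with locally contractible fiber.
Hence for each $r$ there is an $r'<r$ such that $X_{r'}(L)$ is non-empty and contractible in $X_r(L)$ for all $L$ near $L_0$.

Apply this $l+1$ times, starting from $r=\eps$, and use Lemma~\ref{le:floyd}.
We find $\delta_u\in(0,\eps)$ such that, for all $L$ near $L_0$, the set $B_L\cap D_\eps$ is non-empty and has a component containing $B_L\cap D_{\delta_u}$.

Finitely many open balls with centers $u\in B_{L_0}$ and radii $\delta_u/2$ cover $B_{L_0}$.
Since $U$ is closed, they also cover $B_L$ for $L$ near $L_0$.
As $\eps$ was arbitrary, we obtain (i), and we obtain (ii) with compact connected sets instead of arcs.
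Blocks are locally connected by (S2), so every such set has arbitrarily small arcwise connected neighborhoods in its block.
This gives (ii).
\end{proof}

The next step uses a pencil containing a tangent, along which the blocks shrink to a point.
Let $u\in U$ and $x\in u^\pi\setminus\{u\}$, and consider the map
\[ f\colon U\to Y:=f(U)\subseteq\cL_x\colon v\mapsto xv. \]
Its fibers are blocks or single points, and $f^{-1}(u^\pi)=\{u\}$.
If $k\geq1$, all fibers are connected.
Note that $k\geq1$ implies $l\geq2$.

\begin{lemma}\label{le:Y}
If $k\geq1$, then $Y$ is a simply connected ANR.
\end{lemma}
\begin{proof}
It suffices to show that $Y$ is a retract of $\cL_x$.
In the planar case, $Y=\cL_x$ by section~\ref{ss:planar}.

In the hyperbolic case, the polarity identifies $\cL_x$ with the secant $M=x^\pi$, and $Y$ with $M\cap(U\cup E)$.
Since $B_M$ is a cohomology $(l-1)$-sphere, $M\setminus B_M$ has two components by Alexander duality, and $\iota_M$ interchanges them by Lemma~\ref{le:halves}.
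Each of them lies in $E$ or in $I$, and by \eqref{eq:IE} they do not both lie in $I$.
So $M\cap(U\cup E)$ is the union of $B_M$ with one or both components, and hence a retract of $M$.
\end{proof}

\begin{proposition}\label{pr:cover}
Assume that $k\geq1$.
Let $O$ be a connected open subset of $Y$ containing $u^\pi$, and let $W=f^{-1}(O)$.
Then $W$ is connected, and every covering space of $W$ is the pull-back of a covering space of $O$.
\end{proposition}
\begin{proof}
The map $f$ is closed and has connected fibers, so $W$ is connected.
It is locally path connected, since $U$ is compact and locally connected.
Fix a covering space of $W$.
We use two observations.

First, every compact subset of $W$ admits an $\eps_0>0$ such that, of two loops in it that are uniformly $\eps_0$-close, one has trivial monodromy if and only if the other has.
Indeed, we can subdivide the loops and join corresponding points by short paths, so that each of the resulting quadrilaterals lies in an evenly covered open set.

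Second, let $C$ be a compact set in which any two points at distance less than $\delta$ are joined by a path of diameter less than $\eps$.
Then every loop in the $\delta/3$-neighborhood of $C$ is uniformly $(\eps+\delta)$-close to a loop in $C$.
To see this, cut the loop into pieces of diameter less than $\delta/3$, and replace the division points by nearby points of $C$.

Call $L\in O$ \emph{good} if all loops in $f^{-1}(L)$ have trivial monodromy.
Tangents are good.
Suppose that $L$ is good.
The fiber $f^{-1}(L)$ is compact and locally connected, so by the two observations, all loops in some open neighborhood of it have trivial monodromy.
Since $f$ is closed, there is an open neighborhood $O_L$ of $L$ in $O$ such that the covering is trivial over $f^{-1}(O_L)$.
In particular, the good lines form an open set.

Now let a secant $L_0\in O$ be a limit of good lines $L_n$.
By Lemma~\ref{le:regular} and the second observation, every loop in $B_{L_0}$ is a uniform limit of loops in the blocks $B_{L_n}$.
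By the first observation, $L_0$ is good.
So the good lines also form a closed set.
Since $O$ is connected and contains $u^\pi$, every line of $O$ is good.

The transition functions between the trivializations over the sets $f^{-1}(O_L)$ are constant on the components of the overlaps.
These components are open, and they are unions of fibers of $f$.
The transition functions therefore descend to locally constant functions on the sets $O_L\cap O_{L'}$, and they define the required covering space of $O$.
\end{proof}

\begin{theorem}\label{th:LC1}
If $d\geq3$, then $U$ is $LC^1$ and simply connected.
\end{theorem}
\begin{proof}
The assumption means that $k\geq1$.
Let $u\in U$, and choose $x$ and $f$ as above.
Since $f^{-1}(u^\pi)=\{u\}$, the sets $W=f^{-1}(O)$ of Proposition~\ref{pr:cover} form a neighborhood basis of $u$.
By Lemma~\ref{le:Y}, each such $O$ contains a neighborhood $O'$ of $u^\pi$ that is contractible in $O$.
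By Proposition~\ref{pr:cover}, the loops in $W'=f^{-1}(O')$ have trivial monodromy in every covering space of $W$.
So $U$ is $LC^1$ by Lemma~\ref{le:LC1}.

In particular, $U$ has a universal covering space.
By Proposition~\ref{pr:cover} with $O=Y$, it is pulled back from the simply connected space $Y$, and hence it is trivial.
\end{proof}

\subsection{Unitals of dimension at most five}

When $k\leq1$, we can describe $U$ up to homeomorphism in terms of a line.

\begin{theorem}\label{th:small}
Assume that $d\leq5$.
Let $p\in U$, and let $K$ be a line with one point removed.
Then $U\setminus\{p\}$ is homeomorphic to $K\times\R^k$.
Consequently, $U$ is an ANR of covering dimension $d$ that is homotopy equivalent to $\Sph^d$.
It is homeomorphic to $\Sph^d$ if $d\leq3$, and also if $d=5$ and the lines are manifolds.
\end{theorem}
\begin{proof}
We identify $K$ with $\cL_p\setminus\{p^\pi\}$.
If $k=0$, each block consists of two points.
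The map $U\setminus\{p\}\to K$, $v\mapsto pv$, is then a continuous bijection, and its inverse is continuous by Lemma~\ref{le:regular}(i).

Let $k=1$.
Metrizable cohomology manifolds of dimension $1$ are manifolds \cite[V.16]{BredonS}, so the blocks are circles.
We claim that, for each secant $L_0$ and each $\eps>0$, every $L$ near $L_0$ admits a homeomorphism $B_{L_0}\to B_L$ moving points by less than $2\eps$.

Divide $B_{L_0}$ by points $v_i$, with $i\in\Z/n$ and $n\geq3$, into arcs $\beta_i$ from $v_{i-1}$ to $v_i$ of diameter less than $\eps$.
Choose $\rho\in(0,\eps)$ such that each $v_j$ has distance greater than $2\rho$ from every $\beta_i$ not containing it.
By Lemma~\ref{le:regular}, for $L$ near $L_0$ we find points $v_i'\in B_L$ within distance $\rho$ of $v_i$, and arcs $\beta_i'\subseteq B_L$ from $v_{i-1}'$ to $v_i'$ inside the $\rho$-neighborhood of $\beta_i$.
The points $v_j'$ are distinct, and $\beta_i'$ contains none of them except its end points.
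The $\beta_i'$ are therefore the $n$ arcs into which these points divide $B_L$.
A homeomorphism that maps each $\beta_i$ onto $\beta_i'$ proves the claim.

The claim says that the proper map
\[ \{(L,v)\mid L\in K,\ v\in B_L\}\to K \]
is completely regular in the sense of E.~Dyer and M.-E.~Hamstrom.
By their theorem \cite{DH}, a completely regular map between complete metric spaces, with finite-dimensional base and with a compact fiber whose homeomorphism group is locally contractible, is a locally trivial bundle.
So our map is a circle bundle, and it is trivial because $K$ is contractible.
After rotating the fibers, we may assume that the section $L\mapsto(L,p)$ is constant.
The complement of this section is $U\setminus\{p\}$, which is thus homeomorphic to $K\times\R$.

Passing to one-point compactifications, we see that $U$ is homeomorphic to a line if $k=0$, and to the reduced suspension of a line if $k=1$.
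The remaining statements follow from (P1) and (P2).
\end{proof}

\subsection{Unitals of hyperbolic polarities}

For a hyperbolic polarity, the involution $\sigma_p$ behaves like a reflection.
This allows us to pass from coefficients in $\F$ to integral coefficients.

\begin{theorem}\label{th:hyp}
The unital of a hyperbolic polarity is an ANR of covering dimension $2l-1$ that is homotopy equivalent to $\Sph^{2l-1}$.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:small}, we may assume that $l\geq4$.
Fix $p\in U$, and write $\Sigma=\Sigma_p$ and $\sigma=\sigma_p$.
We regard $U$ as a subset of $\Sigma$.
The exact sequence of the pair $(\Sigma,U)$ shows that $H_c^{2l}(\Sigma\setminus U)$ has dimension $2$.
So the cohomology manifold $\Sigma\setminus U$ has two components, and $\sigma$ interchanges them by Lemma~\ref{le:halves}, applied to $P\setminus p^\pi$.
Hence
\[ \Sigma=D\cup D',\qquad D\cap D'=U, \]
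for closed sets $D$ and $D'=\sigma(D)$.
Both are retracts of $\Sigma$, so they are ANRs.

Let $u\in U$, and let $N$ be a compact neighborhood of $u$ in $\Sigma$.
Choose compact neighborhoods $N''\subseteq N'\subseteq N$ of $u$ such that the inclusions
\[ N'\to N,\qquad N''\cap D\to N'\cap D,\qquad N''\cap D'\to N'\cap D' \]
are null-homotopic.
In reduced integral Steenrod homology \cite{Milnor}, we have the Mayer--Vietoris sequence
\[ \tilde H_{j+1}(N')\to\tilde H_j(N'\cap U)\to\tilde H_j(N'\cap D)\oplus\tilde H_j(N'\cap D'), \]
and similarly for $N$ and $N''$.
The image in $\tilde H_j(N'\cap U)$ of a class on $N''\cap U$ comes from $\tilde H_{j+1}(N')$, and hence it vanishes on $N\cap U$.
So $N''\cap U\to N\cap U$ is zero in reduced Steenrod homology.
Steenrod homology maps naturally onto \v{C}ech homology, so the same holds in reduced \v{C}ech homology.
By Theorem~\ref{th:LC1} and (H), the space $U$ is an ANR.

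The reduced integral homology of $D$ is a direct summand of that of $\Sigma$.
It is therefore either zero, or $\Z$ in degree $2l$.
In the second case, the exact sequence
\[ H^{2l}(\Sigma)\to H^{2l}(D)\oplus H^{2l}(D')\to H^{2l}(U)=0 \]
would give a surjection $\F\to\F^2$.
So $D$ and $D'$ are acyclic over $\Z$, and the Mayer--Vietoris sequence shows that $U$ has the integral homology of $\Sph^{2l-1}$.
Since $U$ is a simply connected ANR, it is homotopy equivalent to $\Sph^{2l-1}$.

Finally, $U$ has empty interior in the integral cohomology manifold $P$, by (S2).
Its integral cohomological dimension is therefore at most $2l-1$ \cite[V.16]{BredonS}.
For a finite-dimensional compact metric space, this dimension equals the covering dimension, and $H^{2l-1}(U)\neq0$ gives the reverse inequality.
\end{proof}

\begin{remark}
Theorems~\ref{th:small} and~\ref{th:hyp} cover all polar unitals in planes of dimension at most $8$.
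In particular, every polar unital in an eight-dimensional plane is an ANR homotopy equivalent to $\Sph^5$ or $\Sph^7$.

The only case not covered by these two theorems is that of a planar polarity of a sixteen-dimensional plane.
By Theorems~\ref{th:main} and~\ref{th:LC1}, its unital is a simply connected, locally simply connected, mod $2$ cohomology manifold with the mod $2$ cohomology of $\Sph^{11}$.
Our arguments do not determine its integral cohomology, because the involution $\sigma_p$ is not a reflection in this case.
\end{remark}

\end{document}
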